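\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Fr}{\mathsf{F}_N}
\newcommand{\Hr}{\mathsf{H}_N}
\newcommand{\Hs}{\mathscr{H}_N}
\newcommand{\Ar}{\mathsf{A}_N}
\newcommand{\Wr}{\mathsf{W}_N}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\mN}{\mathsf{m}_N}
\newcommand{\eN}{\mathsf{e}_N}
\newcommand{\dS}{\mathrm{d}_\Sigma}
\newcommand{\vep}{\varepsilon}
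\newcommand{\nab}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\indic}{\mathbf{1}}

\title[The Lake limit for general equilibrium measures]{The Lake equation as a supercritical mean-field limit for general equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosenzweig and Serfaty derived the Lake equation from trapped Newtonian particles with Coulomb or super-Coulomb interactions, when the equilibrium measure is bounded and has a regular free boundary. We extend their theorem to all Riesz exponents $-2<s<d$ and to equilibrium measures that may be unbounded or singular. The hypotheses on the free boundary are replaced by one inequality between the flow and the trap. We verify it for the harmonic trap at every exponent, where for $s\le d-4$ the limit is the Euler equation on a sphere, and for the planar Coulomb gas in a strictly subharmonic trap, with no assumption on the free boundary. The scaling between the number of particles and the quasineutral parameter is governed by the minimum of the modulated energy, through a commutator estimate whose error is of optimal order for every equilibrium measure when $s>0$. We also show that the limit is false without a condition on the trap: two smooth uniformly convex traps with the same equilibrium measure can have different limiting dynamics.
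\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $d\ge2$. We study $N$ particles in $\R^d$ that repel each other and are held by a \emph{trap} $V$:
\begin{equation}\label{eq:ODE}
\dot x_i^t=v_i^t,\qquad
\dot v_i^t=-\gamma v_i^t-\frac1{\vep^2N}\sum_{j\ne i}\nab\g(x_i^t-x_j^t)-\frac1{\vep^2}\nab V(x_i^t).
\end{equation}
The friction $\gamma\ge0$ is fixed, $\vep$ is small, and the interaction is the Riesz kernel
\[
\g(x)=\tfrac1s|x|^{-s}\quad(s\neq0),\qquad \g(x)=-\log|x|\quad(s=0),\qquad -2<s<d .
\]
The Coulomb case is $s=d-2$. Let $\mu=\mu_V$ be the \emph{equilibrium measure}, which minimizes $\frac12\iint\g(x-y)\,d\mu\,d\mu+\int V d\mu$ among probability measures, and let $\Sigma=\supp\mu$. For well-prepared monokinetic data, and as $\vep\to0$ and $N\to\infty$, one expects
\begin{equation}\label{eq:weak}
\frac1N\sum_{i=1}^N\delta_{(x_i^t,v_i^t)}\rightharpoonup\mu(dx)\,\delta_{u^t(x)}(dv),
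\end{equation}
where $u$ solves the \emph{Lake equation}
\begin{equation}\label{eq:Lake}
\p_tu+\gamma u+u\cdot\nab u=-\nab p,\qquad \dv(\mu u)=0 .
\end{equation}
This equation involves $\g$ and $V$ only through $\mu$, a property that Rosenzweig and Serfaty \cite{RS} call \emph{universality}. We ask how far it extends, and under which relation between $\vep$ and $N$.

\subsection{Prior work}
For the Vlasov--Poisson equation, the monokinetic quasineutral limit is due to Brenier \cite{Bre} on the torus and to Barr\'e, Chiron, Goudon and Masmoudi \cite{BCGM} in a trap. Han-Kwan and Iacobelli \cite{HKI}, and then Rosenzweig \cite{Ros}, treated Coulomb particles on the torus, using the modulated energy of Duerinckx and Serfaty \cite{Ser}.

Our starting point is \cite[Theorem 1.1]{RS}. It gives \eqref{eq:weak} for $d-2\le s<d$ when $N^{s/d-1}/\vep^2\to0$. It assumes that $\mu$ is bounded, that $\Delta V>0$ near $\Sigma$, that $\Sigma$ is connected and is the contact set of the associated obstacle problem, and that every point of $\p\Sigma$ is a regular free boundary point.

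Two obstructions in the sub-Coulomb range $s<d-2$ are named in \cite[Remark 1.4]{RS}. One is the lack of a sharp commutator estimate. The other is the lack of a regularity theory for the obstacle problem, which is avoided when $\mu$ has full support. Hess-Childs, Rosenzweig and Serfaty \cite{HRS} removed the first for bounded densities and applied their estimate to the Lake limit. The available estimates for $s\ge0$, collected in \cite[Theorem 2.1]{Ros26}, require a density in $L^p$ with $p>d/(d-s)$, and have error $N^{s/d-1}$ only for $p=\infty$.

Sub-Coulomb equilibrium measures are unbounded already for $V=|x|^2$. In that trap the density blows up at $\p\Sigma$ when $d-4<s<d-2$, and $\mu$ is carried by a sphere when $s\le d-4$ \cite{CH,FM}.

\subsection{Informal statement of main results}
For a configuration $X_N$ of distinct points, write $\mu_N=\frac1N\sum_i\delta_{x_i}$ and
\[
\Fr(X_N)=\frac12\iint_{x\ne y}\g(x-y)\,d(\mu_N-\mu)^{\otimes2},\qquad \mN=\inf_{X_N}\Fr(X_N).
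\]
For $s\ge0$ and an integer $s<k\le d$, we say that $\mu$ is \emph{of class $k$} if it has an $L^p$ density, for some $p>k/(k-s)$, with respect to the volume of a compact $k$-dimensional $C^1$ submanifold, possibly with boundary. Bounded densities with compact support are of class $d$. Set
\begin{equation}\label{eq:eN}
\eN=\begin{cases}1/N&\text{if $s=0$ and $\mu$ is of class $k$ for some $k$},\\ |\mN|&\text{otherwise}.\end{cases}
\end{equation}
For $s\ge0$ and $\mu$ of class $k$, we will see that $\eN\sim N^{s/k-1}$. Let $\zeta=\g*\mu+V-c_V\ge0$ be the effective potential, normalized to vanish on $\Sigma$. The \emph{total modulated energy} is
\begin{equation}\label{eq:H}
\Hr^t=\frac1{2N}\sum_{i}|v_i^t-u^t(x_i^t)|^2+\frac{\Fr(X_N^t)-\mN}{\vep^2}+\frac1{\vep^2}\int\zeta\,d\mu_N^t .
\end{equation}
We say that \emph{the Lake limit holds for $u$} if, for every sequence of solutions of \eqref{eq:ODE} on $[0,T]$ with
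\begin{equation}\label{eq:scal}
\vep\to0,\qquad N\to\infty,\qquad \Hr^0\to0,\qquad \eN/\vep^2\to0,
\end{equation}
one has $\sup_{t\le T}\Hr^t\to0$, and \eqref{eq:weak} holds for every $t\le T$.

\begin{thm}[Informal]\label{thm:main}
Let $-2<s<d$, and let $V\in C^1$ have a compactly supported equilibrium measure. Let $u$ be a sufficiently regular solution of \eqref{eq:Lake}, extended to $\R^d$ so that, for some constant $L$,
\begin{equation}\label{eq:W}\tag{W}
u^t\cdot\nab\zeta\le L\zeta\quad\text{on }\R^d,\qquad 0\le t\le T.
\end{equation}
Then the Lake limit holds for $u$. If $u$ and $p$ are smooth, then
\begin{equation}\label{eq:rate}
\sup_{t\le T}\Hr^t\le C\big(\Hr^0+\eN/\vep^2+\vep^2\big).
\end{equation}
\end{thm}

The precise version is Theorem \ref{thm:rig}. Under the hypotheses of \cite{RS}, we have $\eN\sim N^{s/d-1}$, and the \emph{wall condition} \eqref{eq:W} is \cite[Lemma 2.3]{RS}. We thus recover their convergence statement, now for $C^1$ velocities. The next theorem lists further cases where no wall condition has to be assumed. Regular solutions are defined in Section \ref{sec:eq}, and $\dS$ is the distance to $\Sigma$.

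\begin{thm}\label{thm:cases}
Assume \eqref{eq:A} below. The Lake limit holds for a regular solution $u$ in each of the following cases.
\begin{enumerate}[(a)]
\item $V=\frac{\omega^2}2|x|^2$ with $\omega>0$, for any $d\ge2$ and $-2<s<d$.
\item $d=2$, $s=0$, $V\in C^3$, $\Delta V>0$ on $\Sigma$, and $u\in C^2$.
\item $u$ is smooth, $V\in C^{\beta+1}_{loc}$ and $\zeta\in C^\beta_{loc}$ for some noninteger $\beta$, and $\zeta\sim\dS^b$ near $\Sigma$ for some $0<b\le\beta$.
\item $\zeta=0$ near $\Sigma$, as for a neutralizing background $V=-\g*\mu$.
\end{enumerate}
\end{thm}

In (b), the set $\Sigma$ may have cusps, double points or infinitely many components. In (c) and (d), $s$ is arbitrary. For $s\le d-4$, case (a) derives the incompressible Euler equation on a $(d-1)$-sphere from particles moving in $\R^d$ (Remark \ref{rem:sphere}). In the harmonic trap the scaling condition is explicit, and it can be more restrictive than $N^{s/d-1}\ll\vep^2$.

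\begin{thm}\label{thm:harm}
Let $V=\frac{\omega^2}2|x|^2$ and $0<s<d$. Then
\[
\eN\sim\begin{cases}
N^{\frac sd-1}& \text{if } s(s+2)>d(d-4),\\
N^{\frac sd-1}\log N& \text{if } s(s+2)=d(d-4),\\
N^{-\frac6{d+s+2}}& \text{if } s(s+2)<d(d-4)\text{ and }s>d-4,\\
N^{\frac s{d-1}-1}& \text{if } s\le d-4.
\end{cases}
\]
For $\gamma=0$ there are initial data with $v_i^0=0$ and $\Fr(X_N^0)+\int\zeta\,d\mu_N^0=0$ for which \eqref{eq:weak} holds on $[0,T]$ with $u=0$ if and only if $\eN/\vep^2\to0$.
\end{thm}

The data in the last assertion have zero modulated energy in the normalization of \cite{RS}, where $\mN$ is not subtracted. This is the sense in which the scaling is sharp.

One would like to have Theorem \ref{thm:main} for every trap, without \eqref{eq:W}. That statement is false.

\begin{thm}\label{thm:fail}
Let $\gamma=0$.
\begin{enumerate}[(a)]
\item Let $d=3$ and $s=-1$. There is $U\in C_c^\infty(\R^3)$ such that the traps $V_\tau=\frac13|x|^2+\tau U$, $\tau\ge0$, all have the uniform measure on the unit sphere as equilibrium measure. The Lake limit for the rigid rotation $u=e_3\times x$ holds if $\tau=0$ and fails if $\tau>0$.
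\item Let $d\ge2$ and $-2<s<d-1$. There are a trap $V$, belonging to $C^b_{loc}$ for all $b<\min(2,d-s)$ and with bounded equilibrium density, and a smooth stationary solution $u$ for which the Lake limit fails.
\end{enumerate}
In both counterexamples there are data satisfying \eqref{eq:scal} for which \eqref{eq:weak} fails on a set of times of positive measure in every interval $[0,T]$.
\end{thm}

Part (b) includes Coulomb interactions, with $V\in C^{1,\theta}_{loc}$ for all $\theta<1$. We do not know whether the limit can fail for a smooth trap when $s\ge d-2$.

\subsection{Method of proof}
The main step is a bound on the derivative of $\Fr$ along a transport by $C(\Fr-\mN+\eN)$, valid for every equilibrium measure. Following \cite{HRS}, we write $\g$ as a superposition of positive definite kernels, one for each length scale. A general measure has no single microscale at which to truncate this superposition. Instead we decide at each scale which particles to treat together with the background and which to treat separately.

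This leaves two errors, and for $s>0$ we bound both by testing the infimum $\mN$. The first is controlled by stratified sampling, a classical device (see e.g.\ \cite{RSZ}). The second measures how well the particles exploit concentrations of $\mu$. It is controlled by a competitor that keeps a random half of the given particles.

The Gr\"onwall argument follows \cite{HKI,RS}, including the term in $\zeta$, which comes from \cite{BCGM,RS}. We use no density corrector and integrate the pressure term by parts in time. The acceleration of the extended field then need not be a gradient outside $\Sigma$. Cases (b) and (c) of Theorem \ref{thm:cases} rest on a gain of one derivative for $u\cdot\nab\zeta$, which is due to $\dv(\mu u)=0$.

\subsection{Organization of article}
Section \ref{sec:eq} gives the assumptions and the notion of solution. Section \ref{sec:ME} proves the commutator estimate, and Section \ref{sec:MP} proves Theorem \ref{thm:main}. Theorems \ref{thm:cases} and \ref{thm:harm} are proved in Section \ref{sec:wall}, and Theorem \ref{thm:fail} in Section \ref{sec:fail}.

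\subsection{Notation}
Constants $c,C>0$, and those implicit in $\lesssim$ and in the two-sided relation $\sim$, do not depend on $N$, $\vep$ or the configuration. We always take $N$ large. We write $h^\nu=\g*\nu$, $f=\mu_N-\mu$, and
\[
\langle\nu,\nu'\rangle=\iint_{x\neq y}\g(x-y)\,d\nu(x)\,d\nu'(y),\qquad k_v(x,y)=(v(x)-v(y))\cdot\nab\g(x-y),
\]
with $k_v(x,x)=0$. The commutator is $\Ar[v]=\iint k_v\,df^{\otimes2}$. Dyadic cubes $Q$ are half-open and have side $\ell_Q$. We fix $\sigma>\frac d2+1$. A solution of \eqref{eq:ODE} is a classical solution without collisions.

\section{The equilibrium measure and the Lake equation}\label{sec:eq}

\subsection{Assumptions}
Throughout, $V\in C^1(\R^d)$, $\mu$ is a probability measure with compact support $\Sigma$, and for some constant $c_V$,
\begin{equation}\label{eq:A}\tag{A}
\zeta=h^\mu+V-c_V\ge0\ \text{ on }\R^d,\qquad \zeta=0\ \text{ on }\Sigma .
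\end{equation}
These are Frostman's conditions for the equilibrium measure; see \cite[Chapter 2]{SerLN}.

\begin{lemma}\label{lem:pot}
If $s\ge0$, then $h^\mu$ is bounded above, so $\mu$ has no atoms. If $s=0$, then $\mu(B(x,r))\le Cr$ for all $x$ and $r$.
\end{lemma}
\begin{proof}
On $\Sigma$ we have $h^\mu=c_V-V$. If $x'\in\Sigma$ is nearest to $x$, then $|x'-y|\le2|x-y|$ for $y\in\Sigma$. This gives the first claim.

Let $s=0$, $x\in\Sigma$ and $r\le1$. By \eqref{eq:A}, $h^\mu(x)$ exceeds the average of $h^\mu$ on $\p B(x,4r)$ by at most $Cr$. The corresponding difference for $\g(\cdot-y)$ is nonnegative by superharmonicity, and is at least $\log3$ if $|y-x|<r$. Hence $\mu(B(x,r))\le Cr$. For other centers, double the radius.
\end{proof}

\subsection{Solutions}
\begin{mydef}\label{def:sol}
A \emph{regular solution} of \eqref{eq:Lake} is a compactly supported Lipschitz field $u:[0,T]\times\R^d\to\R^d$ with the following properties.
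\begin{enumerate}[(i)]
\item $u$ is $C^1$ on $[0,T]\times O$ for some open set $O$ with $\mu(O)=1$.
\item $\dv(\mu u^t)=0$ in $\mathcal D'(\R^d)$ for every $t$.
\item $\mathsf a=\p_tu+\gamma u+u\cdot\nab u$ lies in the closure of $\{\nab_xp:p\in C_c^\infty\}$ in $L^2(dt\,d\mu)$.
\item Either $u\in L^\infty([0,T],H^\sigma)$, or $s\ge d-2$ and $\mu\in L^\infty$.
\end{enumerate}
\end{mydef}
Explicit fields such as $e_3\times x$ are understood to be cut off away from $\Sigma$.

Let $v$ be a compactly supported Lipschitz field with $\dv(\mu v)=0$, and let $\Phi_\tau$ be its flow. By uniqueness for the continuity equation, $\Phi_\tau$ preserves $\mu$, and hence $\Sigma$. Thus $h^\mu(\Phi_\tau x)=\int\g(\Phi_\tau x-\Phi_\tau y)\,d\mu(y)$. Since $|k_v(x,y)|\le C|x-y|^{-s}$, dominated convergence gives
\begin{equation}\label{eq:Lie}
v\cdot\nab\zeta(x):=\frac d{d\tau}\Big|_{\tau=0}\zeta(\Phi_\tau x)=v(x)\cdot\nab V(x)+\int k_v(x,y)\,d\mu(y),\qquad \iint k_v\,d\mu^{\otimes2}=0 .
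\end{equation}
This defines the left side of \eqref{eq:W}, whether or not $\zeta$ is differentiable.

\section{The modulated potential energy and commutators}\label{sec:ME}

\begin{thm}\label{thm:comm}
Assume \eqref{eq:A}. For every configuration of distinct points and every $v\in H^\sigma$,
\begin{equation}\label{eq:comm}
|\Ar[v]|\le C\|v\|_{H^\sigma}(\Fr-\mN+\eN),\qquad \|f\|_{H^{-\sigma}}^2\le C(\Fr-\mN+\eN).
\end{equation}
If $s\ge d-2$ and $\mu\in L^\infty$, the first bound holds for Lipschitz $v$, with $\|\nab v\|_{L^\infty}$ in place of $\|v\|_{H^\sigma}$.
\end{thm}

For $s>0$ the last factor is $\Fr+2\eN$. The error is then of optimal order, because any bound $|\Ar[v]|\le C(\Fr+\delta_N)$ forces $\delta_N\ge\eN$. For $s<0$, where there is no renormalization, an estimate of this type is due to Rosenzweig, Slep\v cev and Wang; see \cite[Theorem 2.1]{Ros26}.

To estimate $\eN$ when $s\ge0$, put
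\[
\theta(m)=\frac{m^2}{1+Nm},\qquad \Wr(\la)=\sum_{Q:\ \ell_Q\le\la}\ell_Q^{-s}\,\theta(\mu(Q)),\qquad 0<\la\le1.
\]
The function $\theta$ is increasing and convex. It satisfies $\theta(m)\sim m\min(m,1/N)$ and $\theta(Am)\le A^2\theta(m)$ for $A\ge1$. A ball of radius $\ell$ is covered by $3^d$ cubes of side $\ell$, and a cube lies in the closed ball of radius $\sqrt d\,\ell$ about any of its points. Since $\Sigma$ is compact, these facts give
\begin{equation}\label{eq:Wball}
\frac1N\lesssim\Wr(1)\sim\int\!\!\int_0^1\min\Big(\frac1N,\mu(B(x,\eta))\Big)\frac{d\eta}{\eta^{s+1}}\,d\mu(x).
\end{equation}
The right side is essentially the interaction of a point with the nearest mass $1/N$. This quantity is known in density functional theory as the nonlocal radius functional \cite{WG}. We will sometimes use the following condition: for some $k>s$,
\begin{equation}\label{eq:RD}
\mu(B(y,\eta))\le C(\eta/r)^k\mu(B(y,r)),\qquad y\in\Sigma,\quad 0<\eta\le r\le2 .
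\end{equation}

\begin{prop}\label{prop:size}
If $s>0$, then $\Wr(1)\lesssim\eN$. Moreover, $\eN\sim\Wr(1)$ under \eqref{eq:RD}, and $\eN\sim N^{s/k-1}$ if $\mu$ is of class $k$. If $s=0$, then $-\mN\sim N^{-1}\log N$, and $\mN=-\frac{\log N}{2kN}+O(\frac1N)$ if $\mu$ is of class $k$.
\end{prop}

\subsection{A single scale}
Let $\phi(x)=(1+|x|)^{-d-1}$, $\phi_\eta=\phi(\cdot/\eta)$, and $\mathcal Q_\eta(\nu)=\iint\phi_\eta(x-y)\,d\nu^{\otimes2}$, with the diagonal included. From $\phi(x)=\frac1{d!}\int_0^\infty e^{-\tau|x|}\tau^de^{-\tau}d\tau$ we get
\[
\hat\phi(\xi)=c\int_0^\infty\frac{\tau^{d+1}e^{-\tau}\,d\tau}{(\tau^2+|\xi|^2)^{(d+1)/2}}\gtrsim(1+|\xi|)^{-d-1}.
\]
The next lemma is a variant of the Kato--Ponce estimate of \cite{HRS}.

\begin{lemma}\label{lem:KP}
Let $\nu$ be a compactly supported finite signed measure. Let $G=\phi_\eta$, or let $G=\g$ with $s<0$ and $\nu(\R^d)=0$. Then, uniformly in $\eta$,
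\[
\Big|\iint(v(x)-v(y))\cdot\nab G(x-y)\,d\nu^{\otimes2}\Big|\le C\|v\|_{H^\sigma}\iint G(x-y)\,d\nu^{\otimes2}.
\]
\end{lemma}
\begin{proof}
Both kernels are continuous, so we may assume that $\nu$ is smooth. The symbol $m=\hat G$ is radial and positive off the origin. It satisfies $0\le-\xi\cdot\nab m\le am$, with $a=d+1$ or $a=d-s$. In both cases $a<d+2$. By Plancherel's theorem and symmetry, it suffices to bound on $L^2$ the operator with kernel
\[
|\hat v(z)|\,\kappa(\xi,\xi')\indic_{|\xi|\le|\xi'|},\qquad z=\xi-\xi',\qquad \kappa=\frac{|\xi m(\xi)-\xi'm(\xi')|}{\sqrt{m(\xi)m(\xi')}} .
\]
If $|z|\le|\xi'|/2$, the mean value theorem gives $\kappa\le C|z|$. Otherwise $|\xi|\le|\xi'|\le2|z|$, and we use $1\le m(\xi)/m(\xi')\le(|\xi'|/|\xi|)^a$. In all cases,
\[
\kappa\le C|z|+C|z|^{a/2}|\xi|^{1-a/2}\indic_{|\xi|\le2|z|}.
\]
By Young's inequality, the first term gives an operator of norm at most $C\||z|\hat v\|_{L^1}$. Since $a<d+2$, the second gives one of Hilbert--Schmidt norm at most $C\||z|^{d/2+1}\hat v\|_{L^2}$. Both are bounded by $C\|v\|_{H^\sigma}$.
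\end{proof}

\subsection{Renormalization}
\begin{lemma}\label{lem:ren}
Let $s\ge0$ and $0<\la\le1$. For every configuration there are a number $\Ps\ge0$ and disjoint balls $B_i=B(x_i,\eta_i)$, with $\eta_i\le\la$ and $\mu(B_i)\le\frac1{2N}$, such that
\begin{gather}
|\Ar[v]|\le C\|v\|_{H^\sigma}\Ps,\qquad\|f\|^2_{H^{-\sigma}}\le C\Ps,\label{eq:P1}\\
c\,\Ps\le\Fr+\frac{\log(1/\la)}{2N}\indic_{s=0}+C\Big(\frac{\la^{-s}}N+\Wr(\la)+I\Big),\label{eq:P2}
\end{gather}
where
\[
I=\frac1N\sum_i\int_0^{\eta_i}\mu(B(x_i,\eta))\frac{d\eta}{\eta^{s+1}} .
\]
The constants do not depend on $\la$. Under \eqref{eq:RD}, the term $I$ can be omitted.
\end{lemma}

\begin{proof}
Write $d\varpi=\eta^{-s-1}d\eta$. By scaling, $\g=c_\phi\int_0^\infty\phi_\eta\,d\varpi$ if $s>0$. If $s=0$, then $\g=\mathrm{const}+\int_0^\infty(\phi_\eta-\indic_{\eta>1})\,d\varpi$, and we set $c_\phi=1$. Since $f^{\otimes2}$ has mass $-1/N$ off the diagonal, Fubini's theorem gives
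\begin{equation}\label{eq:dec}
\frac2{c_\phi}\Fr+\frac{\log(1/\la)}N\indic_{s=0}+O\Big(\frac{\la^{-s}}N\Big)=\int_0^\la\Big(\mathcal Q_\eta(f)-\frac1N\Big)d\varpi+\int_\la^\infty\mathcal Q_\eta(f)\,d\varpi .
\end{equation}

\emph{Step 1: definition of $\Ps$.} Let $0<\delta\le\frac14 3^{-d-1}$, to be fixed later. Until then, only the constants written $C_\delta$ depend on $\delta$. The functions
\[
m_i(\eta)=\int\phi_\eta(x_i-y)\,d\mu(y),\qquad n_i(\eta)=\frac1N\sum_{j\ne i}\phi_\eta(x_i-x_j)
\]
are continuous and increasing, and tend to $0$ with $\eta$. Define
\begin{gather*}
J_\eta=\{i:m_i\ge\delta/N,\ n_i\le4m_i\},\qquad f_\eta=\frac1N\sum_{i\in J_\eta}\delta_{x_i}-\mu,\\
P_\eta=\mathcal Q_\eta(f_\eta)+\frac1{4N}\sum_{i\notin J_\eta}(n_i+m_i),\qquad \Ps=\int_0^\la P_\eta\,d\varpi+\int_\la^\infty\mathcal Q_\eta(f)\,d\varpi .
\end{gather*}
The commutator $\Ar[v]$ is the integral, against $c_\phi\,d\varpi$, of the commutators of the kernels $\phi_\eta$. For $\eta>\la$ we apply Lemma \ref{lem:KP} to $f$. For $\eta\le\la$ we apply it to $f_\eta$. Since $|x||\nab\phi(x)|\le(d+1)\phi(x)$, the remaining terms are bounded by $C\|\nab v\|_{L^\infty}\frac1N\sum_{i\notin J_\eta}(n_i+m_i)$. This proves the first part of \eqref{eq:P1}. The second follows from the scales $1\le\eta\le2$ and the lower bound on $\hat\phi$.

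\emph{Step 2: lower bound at one scale.} Let $\eta_i$ be the largest $\eta\le\la$ such that $m_i(\eta)\le\delta/N$ and $|x_i-x_j|\ge2\eta$ for all $j\ne i$. The balls $B_i$ are disjoint, and $\mu(B_i)\le2^{d+1}m_i(\eta_i)\le\frac1{2N}$. Expanding $\mathcal Q_\eta$ gives
\[
\mathcal Q_\eta(f)-\frac1N\ge\mathcal Q_\eta(f_\eta)-\frac{|J_\eta|}{N^2}+\frac1N\sum_{i\notin J_\eta}(n_i-2m_i).
\]
Let $\eta\le\la$ and $i\notin J_\eta$. If $n_i>4m_i$, then $n_i-2m_i\ge\frac14(n_i+m_i)$. Otherwise $n_i\le4m_i<4\delta/N$, which forces $\eta\le\eta_i$ by the choice of $\delta$. Hence
\begin{equation}\label{eq:one}
\mathcal Q_\eta(f)-\frac1N\ge P_\eta-\frac{|J_\eta|}{N^2}-\frac3N\sum_im_i(\eta)\indic_{\eta\le\eta_i}.
\end{equation}

\emph{Step 3: counting.} Let $J_\eta'=\{i:m_i\ge\delta/N,\ n_i\le4m_i+1/N\}$, which contains $J_\eta$. Consider the dyadic cubes of side $\ell\in(\eta/2,\eta]$, and set $M_Q=\sup_Q\phi_\eta*\mu$. If $x_i\in Q$ for some $i\in J'_\eta$, then $M_Q\ge\delta/N$, and the number of particles in $Q$ is at most
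\[
1+CNn_i\le C(1+NM_Q)\le C_\delta N^2\theta(M_Q).
\]
Moreover $M_Q\le C\sum_{z\in\mathbb Z^d}(1+|z|)^{-d-1}\mu(Q+\ell z)$. Jensen's inequality then gives $\sum_Q\theta(M_Q)\le C\sum_Q\theta(\mu(Q))$. Therefore
\begin{equation}\label{eq:count}
\int_0^\la\frac{|J'_\eta|}{N^2}\,d\varpi\le C_\delta\Wr(\la).
\end{equation}
Suppose that $\eta_i<\eta\le\la$ and $i\notin J_\eta'$. Then either $n_i>1/N$, or another particle lies within distance $2\eta$ of $x_i$. In both cases $n_i\ge3^{-d-1}/N$. Thus $\#\{i:\eta_i<\eta\}\le|J_\eta'|+CN^2P_\eta$, and
\begin{equation}\label{eq:R}
R:=\frac1{N^2}\sum_i\eta_i^{-s}=\frac{\la^{-s}}N+\frac s{N^2}\int_0^\la\#\{i:\eta_i<\eta\}\,d\varpi\le\frac{\la^{-s}}N+C\Ps+C_\delta\Wr(\la).
\end{equation}

\emph{Step 4: absorption.} From $\phi_\eta(x)\le\min(1,(\eta/|x|)^{d+1})$ we get
\[
\int_0^{\eta_i}\phi_\eta(x)\,d\varpi\le C\int_0^{\eta_i}\indic_{|x|<\eta}\,d\varpi+C\eta_i^{-s}\phi_{\eta_i}(x).
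\]
Integrating against $\mu$ and using $m_i(\eta_i)\le\delta/N$, we find $\frac1N\sum_i\int_0^{\eta_i}m_i\,d\varpi\le CI+C\delta R$. Combined with \eqref{eq:dec}, \eqref{eq:one} and \eqref{eq:count}, this yields
\[
\Ps\le\frac2{c_\phi}\Fr+\frac{\log(1/\la)}N\indic_{s=0}+\frac{C\la^{-s}}N+C_\delta\Wr(\la)+CI+C\delta R .
\]
The right side is finite by Lemma \ref{lem:pot}. Inserting \eqref{eq:R} and taking $\delta$ small gives \eqref{eq:P2}.

Finally, assume \eqref{eq:RD}. If $\eta\le\eta_i$ and $B(x_i,\eta)$ contains a point $y\in\Sigma$, then
\[
\mu(B(x_i,\eta))\le\mu(B(y,2\eta))\le C(\eta/\eta_i)^k\mu(B(x_i,3\eta_i))\le C(\eta/\eta_i)^k\,\delta/N .
\]
Hence $I\le C\delta R$, and $I$ is absorbed in the same way.
\end{proof}

\subsection{Two competitors}
\begin{lemma}\label{lem:strat}
If $s>0$, there is a configuration in $\Sigma$ with $\Fr\le-c\Wr(1)$. If $s=0$ and $\Sigma$ meets at most $C\ell^{-k}$ dyadic cubes of each side $\ell\le1$, there is one with $\Fr\le-\frac{\log N}{2kN}+\frac CN$.
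\end{lemma}
\begin{proof}
By successive subdivision of $[0,1]$, assign to the dyadic cubes of side at most $1$ closed intervals $I_Q$ of length $\mu(Q)$, nested like the cubes. As $\mu$ has no atoms, the lengths tend to zero uniformly. The map sending $x$ to the point $\bigcap_{Q\ni x}I_Q$ therefore pushes $\mu$ forward to Lebesgue measure. Pulling back $N$ equal intervals, we write $\mu=\sum_{j=1}^N\mu_j$, where $\mu_j(Q)=|I_Q\cap[\frac{j-1}N,\frac jN]|$.

Take independent points with laws $N\mu_j$. Then $\E\Fr=-\frac12\sum_j\langle\mu_j,\mu_j\rangle$.

At most $N\mu(Q)+2$ of the $\mu_j$ charge a given $Q$. By Cauchy--Schwarz, $\sum_j\mu_j(Q)^2\ge\frac12\theta(\mu(Q))$. For $s>0$ the claim now follows from $\g(x-y)\ge c\sum_{Q\ni x,y}\ell_Q^{-s}$.

For $s=0$ and $x,y\in\Sigma$, we use instead
\[
\g(x-y)\ge\log2\cdot\#\{Q\ni x,y:\ N^{-1/k}\le\ell_Q\le1\}-C .
\]
At least $N\mu(Q)-2$ indices satisfy $\mu_j(Q)=1/N$. Hence $\sum_{\ell_Q=\ell}\sum_j\mu_j(Q)^2\ge N^{-1}-CN^{-2}\ell^{-k}$. Summing over dyadic $\ell\in[N^{-1/k},1]$ proves the claim.
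\end{proof}

For $s>0$, this lemma and \eqref{eq:Wball} give $\mN<0$ and $\frac1N\lesssim\Wr(1)\lesssim\eN$.

\begin{lemma}\label{lem:resample}
Let $s>0$. Let $B_i$ be disjoint balls with $\mu(B_i)\le\frac1{2N}$, and put $\mu_i=\mu|_{B_i}$. Then
\[
\frac1N\sum_ih^{\mu_i}(x_i)\le\Fr(X_N)+C\eN .
\]
\end{lemma}
\begin{proof}
Let $\epsilon_i$ be independent uniform signs. Set
\[
\nu=\frac1N\sum_{\epsilon_i=1}\delta_{x_i},\qquad\rho=\frac12\Big(\mu-\sum_i\epsilon_i\mu_i\Big),\qquad q_i=\frac1N\delta_{x_i}-\mu_i .
\]
Then $0\le\rho\le\mu$, the mass $|\rho|$ is at least $\frac14$, and
\[
\psi:=\nu+\rho-\mu=\frac12f+\frac12\sum_i\epsilon_iq_i,\qquad Z:=1-|\nu|-|\rho|=-\frac12\sum_i\epsilon_iq_i(\R^d).
\]
Complete the points of $\nu$ to a configuration $Y_N$ by adding independent points of law $\bar\rho=\rho/|\rho|$. Since $\g\ge0$, the conditional expectation of $2\Fr(Y_N)$ given the signs is at most $\langle\psi+Z\bar\rho,\psi+Z\bar\rho\rangle$. Averaging over the signs gives
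\begin{equation}\label{eq:res}
2\mN\le\frac12\Fr(X_N)+\frac14\sum_i\langle q_i,q_i\rangle+2\E[Z\langle\bar\rho,\psi\rangle]+\E[Z^2\langle\bar\rho,\bar\rho\rangle].
\end{equation}

The last term is $O(1/N)$, because $|q_i(\R^d)|\le1/N$ and $h^\mu$ is bounded. For the preceding term, note that $|\langle\rho,\psi\rangle|\le\|h^\mu\|_{L^\infty}$. Flipping $\epsilon_i$ changes $\nu$ by $\pm\delta_{x_i}/N$ and $\rho$ by $\mp\mu_i$. It therefore changes $\langle\bar\rho,\psi\rangle$ by at most $D_i=C(\langle\mu_i,\mu_N\rangle+1/N)$. We have $\sum_iD_i\le C$, and so
\[
|\E[Z\langle\bar\rho,\psi\rangle]|\le\frac1{2N}\sum_i|\E[\epsilon_i\langle\bar\rho,\psi\rangle]|\le\frac1N\sum_iD_i\le\frac CN .
\]

Finally, $\langle q_i,q_i\rangle=-\frac2Nh^{\mu_i}(x_i)+\langle\mu_i,\mu_i\rangle$. Since $h^{\mu_i}(x)=\int_0^\infty\mu_i(B(x,\eta))\,\eta^{-s-1}d\eta$, we deduce from \eqref{eq:Wball} that $\sum_i\langle\mu_i,\mu_i\rangle\le C\Wr(1)\le C\eN$. Rearranging \eqref{eq:res} proves the lemma.
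\end{proof}

\subsection{Proof of Theorem \ref{thm:comm} and Proposition \ref{prop:size}}
If $s<0$, then $\Fr=c\|f\|_{\dot H^{(s-d)/2}}^2$ and $\eN=\mN\ge0$. So \eqref{eq:comm} follows from Lemma \ref{lem:KP} and $\frac{d-s}2<\sigma$.

If $s>0$, apply Lemma \ref{lem:ren} with $\la=1$. Lemma \ref{lem:resample} gives $I\le\Fr+C\eN$. Hence $\Ps\le C(\Fr-\mN+\eN)$, which proves \eqref{eq:comm}. Under \eqref{eq:RD}, the inequality $\Ps\ge0$ and \eqref{eq:P2} without $I$ give $\eN\lesssim\Wr(1)$.

Next let $s\ge0$. Suppose that every union of $N$ balls of radius $\eta$ has mass at most $C(N\eta^k)^\vartheta$, where $k\vartheta>s$. For measures of class $k$, this holds with $\vartheta=1-1/p$, by H\"older's inequality. For $s=0$ it always holds with $k=\vartheta=1$, by Lemma \ref{lem:pot}. Take $\la=N^{-1/k}$. Since the $B_i$ are disjoint,
\[
I\le\frac CN\int_0^\la(N\eta^k)^\vartheta\frac{d\eta}{\eta^{s+1}}\le\frac{C\la^{-s}}N .
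\]
Let $S$ be the total mass of the $N$ heaviest cubes of side $\ell$. Every other cube of that side has mass at most $S/N$. Hence $\sum_{\ell_Q=\ell}\theta(\mu(Q))\le2S/N\le C(N\ell^k)^\vartheta/N$, and so $\Wr(\la)\le C\la^{-s}/N$. We obtain
\begin{equation}\label{eq:k}
0\le c\,\Ps\le\Fr+\frac{\log N}{2kN}\indic_{s=0}+CN^{\frac sk-1}.
\end{equation}

If $\mu$ is of class $k$, then $\Sigma$ meets $O(\ell^{-k})$ cubes of side $\ell$. For $s>0$, convexity of $\theta$ at the scale $\ell\sim N^{-1/k}$ gives $\Wr(1)\gtrsim N^{s/k-1}$. Together with \eqref{eq:k}, this shows $\eN\sim N^{s/k-1}$. For $s=0$, Lemma \ref{lem:strat} and \eqref{eq:k} give $\mN=-\frac{\log N}{2kN}+O(\frac1N)$ and $c\,\Ps\le\Fr-\mN+C/N$.

For a general $\mu$ with $s=0$, use \eqref{eq:k} with $k=1$ and Lemma \ref{lem:strat} with $k=d$. They give $-\mN\sim N^{-1}\log N$ and $c\,\Ps\le\Fr+C|\mN|$. This proves \eqref{eq:comm} and the proposition.

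For the last assertion of the theorem we quote \cite[Theorem 1.1]{RScomm}. If $d-2\le s<d$, $\mu\in L^\infty$ and $v$ is Lipschitz, then
\[
|\Ar[v]|\le C\|\nab v\|_{L^\infty}\Big(\Fr+\frac{\log(N\|\mu\|_{L^\infty})}{2dN}\indic_{s=0}+C\|\mu\|_{L^\infty}^{s/d}N^{\frac sd-1}\Big).
\]
By the proposition with $k=d$, the bracket is at most $C(\Fr-\mN+\eN)$. \qed

\begin{remark}
The conditions \eqref{eq:scal} can always be met. For $s<0$, independent points of law $\mu$ have $\E\Fr=O(1/N)$. For $s\ge0$, the configurations of Lemma \ref{lem:strat}, with $v_i^0=u^0(x_i^0)$, have $\Hr^0\lesssim\eN/\vep^2$. It remains to see that $\eN\to0$ when $s>0$. With $\g^\la=c_\phi\int_0^\la\phi_\eta\,d\varpi$, identity \eqref{eq:dec} gives $\eN\le C\la^{-s}/N+\sup\g^\la*\mu$. As $\la\to0$, the function $\g^\la*\mu$ tends to zero uniformly on $\Sigma$, by Dini's theorem. The nearest-point argument of Lemma \ref{lem:pot} extends this to $\R^d$.
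\end{remark}

\section{Main proof}\label{sec:MP}

\subsection{Statement of main result}
\begin{thm}\label{thm:rig}
Let $d\ge2$ and $-2<s<d$, and assume \eqref{eq:A}. Let $u$ be a regular solution that satisfies \eqref{eq:W} in the sense of \eqref{eq:Lie}. Then the Lake limit holds for $u$, and for every regular solution that agrees with $u$ on $[0,T]\times\Sigma$.

If moreover $u$ is smooth and $\mathsf a=-\nab p$ on $[0,T]\times\Sigma$ for a smooth $p$, then \eqref{eq:rate} holds for all large $N$, all $\vep>0$ and all solutions of \eqref{eq:ODE}.
\end{thm}

\subsection{The time derivative of the total modulated energy}
Put $\Hs=\Hr+\eN/\vep^2$ and $w_i=v_i-u(x_i)$. Write the second equation of \eqref{eq:ODE} as $\dot v_i=-\gamma v_i+\mathcal F_i$. Up to a constant, $\Fr+\int\zeta\,d\mu_N$ is the potential energy $\frac12\langle\mu_N,\mu_N\rangle+\int V d\mu_N$. Hence
\begin{equation}\label{eq:pot}
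\frac1{\vep^2}\frac d{dt}\Big(\Fr+\int\zeta\,d\mu_N\Big)=-\frac1N\sum_iv_i\cdot\mathcal F_i .
\end{equation}

\begin{lemma}
Let $p\in C_c^\infty([0,T]\times\R^d)$. There is a bounded Borel function $\mathsf r\ge0$, equal to $|\mathsf a+\nab p|^2$ on $[0,T]\times O$, such that
\begin{equation}\label{eq:gron}
\Hs^t\le\Hs^0+C\int_0^t\Hs^\tau d\tau+\Big[\int p^\tau df^\tau\Big]_{\tau=0}^{\tau=t}-\int_0^t\!\!\int(\p_tp+u\cdot\nab p)\,df^\tau d\tau+\int_0^t\!\!\int\mathsf r\,d\mu_N^\tau\,d\tau .
\end{equation}
The constant $C$ does not depend on $p$.
\end{lemma}
\begin{proof}
The map $t\mapsto u^t(x_i^t)$ is Lipschitz. For a.e.\ $t$, the quantity $\gamma u(x_i)+\frac d{dt}u(x_i)$ equals $\mathsf a(x_i)+w_i\cdot\nab u(x_i)$ if $x_i\in O$. In any case it is bounded by $C_0(1+|w_i|)$. Setting $\mathsf r=(C_0+|\nab p|)^2$ outside $O$, we get
\[
\frac12\frac d{dt}|w_i|^2\le w_i\cdot\mathcal F_i+w_i\cdot\nab p(x_i)+C|w_i|^2+\mathsf r(x_i).
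\]
Average over $i$ and add \eqref{eq:pot}. By \eqref{eq:Lie}, the forces contribute
\[
-\frac1N\sum_iu(x_i)\cdot\mathcal F_i=\frac1{\vep^2}\Big(\frac12\iint k_u\,d\mu_N^{\otimes2}+\int u\cdot\nab V\,d\mu_N\Big)=\frac1{\vep^2}\Big(\frac12\Ar[u]+\int u\cdot\nab\zeta\,d\mu_N\Big).
\]
This is at most $C\Hs$, by Theorem \ref{thm:comm} and \eqref{eq:W}. For the pressure, $\dv(\mu u)=0$ gives
\[
\frac1N\sum_iw_i\cdot\nab p(x_i)=\frac d{dt}\int p\,df-\int(\p_tp+u\cdot\nab p)\,df .
\]
Integration in time yields \eqref{eq:gron}.
\end{proof}

\subsection{Gr\"onwall argument}
Assume \eqref{eq:scal}. By \eqref{eq:pot}, the physical energy does not increase. Hence $\Fr(X_N^t)-\mN+\eN\le C\vep^2$, and Theorem \ref{thm:comm} gives $\sup_t\|f^t\|_{H^{-\sigma}}\le C\vep$. Thus $\mu_N^t\rightharpoonup\mu$ for each $t$. Since $f^t$ has total variation at most $2$, we also have
\begin{equation}\label{eq:unif}
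\sup_{t\le T}\Big|\int\psi^t\,df^t\Big|\to0\qquad\text{for every }\psi\in C_c([0,T]\times\R^d).
\end{equation}
The function $\mathsf r^t$ is bounded, and it is continuous on the open set $O$ of full measure. So $\int\mathsf r^t\,d\mu_N^t\to\int\mathsf r^t\,d\mu$. Dominated convergence and Gr\"onwall's lemma, applied to \eqref{eq:gron}, give
\[
\limsup\ \sup_{t\le T}\Hs^t\le e^{CT}\int_0^T\!\!\int|\mathsf a+\nab p|^2\,d\mu\,dt .
\]
The right side can be made arbitrarily small, by Definition \ref{def:sol}(iii). So $\sup_t\Hr^t\to0$. Testing against bounded Lipschitz functions gives \eqref{eq:weak}.

Suppose that $\tilde u$ agrees with $u$ on $[0,T]\times\Sigma$. The proof of \eqref{eq:unif} used only the bound on the initial energy. Taking $\psi=|u-\tilde u|^2$ shows that both the hypothesis $\Hr^0\to0$ and the conclusion are the same for $u$ and $\tilde u$.

In the smooth case, take $O=\R^d$, and take for $p$ the pressure cut off away from $\Sigma$. Then $\mathsf r\in C_c^\infty$ vanishes on $\Sigma$, so $\int\mathsf r\,d\mu_N=\int\mathsf r\,df$. For smooth compactly supported $\psi$, Theorem \ref{thm:comm} gives
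\[
\Big|\int\psi\,df\Big|\le C\vep\sqrt{\Hs}\le\frac12\Hs+C\vep^2 .
\]
We use this for the last three terms of \eqref{eq:gron}. Gr\"onwall's lemma then gives \eqref{eq:rate}, and Theorem \ref{thm:rig} is proved. \qed

\section{The wall condition}\label{sec:wall}

To prove Theorem \ref{thm:cases}, it suffices to obtain \eqref{eq:W} after modifying $u$ outside $\Sigma$. In case (d), a smooth cutoff does this.

\subsection{The harmonic trap}
Put $\alpha=\frac{d-s}2$. By scaling, it is enough to consider one value of $\omega$. Let $\mu$ be the probability measure proportional to $(1-|x|^2)_+^{1-\alpha}$ if $\alpha<2$, and the uniform measure on the unit sphere if $\alpha\ge2$. These minimizers are known \cite{CH,FM}. We compute their potentials, because we need the behavior of $\zeta$. Write $r=|x|$ and $q(r)=(h^\mu)'(r)/r$. With the choice $\omega^2=-q(1)$, we have $\zeta'(r)=r(q(r)-q(1))$.

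\begin{proof}[Proof of Theorem \ref{thm:cases}(a)]
First let $\alpha\le2$, and put $\nu=1+\frac s2$. Then $\hat\mu$ is a multiple of $|\xi|^{-\nu}J_\nu(|\xi|)$, where $J_\nu$ is the Bessel function. Hence $q(r)$ is a multiple of $r^{-d/2}\int_0^\infty J_\nu(z)J_{d/2}(rz)z^{-\alpha}dz$, which is continuous for $r>0$.

By the Weber--Schafheitlin formula \cite[(10.22.56)]{DLMF}, this expression is constant for $r<1$. For $r>1$ it is a multiple of $r^{-2\nu}{}_2F_1(\nu,1-\alpha;\nu+1;r^{-2})$. Since $r^{s+2}q(r)\to-1$ at infinity, we obtain
\[
q(r)=-\nu\int_0^{\min(1,r^{-2})}z^{\nu-1}(1-z)^{\alpha-1}dz .
\]
Thus $\omega^2>0$, $\zeta=0$ on the unit ball, $\zeta'>0$ outside it, and $\zeta'(r)\sim(r-1)^\alpha$ as $r\downarrow1$.

Now let $\alpha>2$, that is, $s<d-4$. Then $h^\mu\in C^2$, and
\[
\Delta^2\g=(s+2)(d-s-2)(d-s-4)|x|^{-s-4}>0 .
\]
So $\Delta h^\mu$ is strictly increasing in $r$. By the divergence theorem, $dq(r)$ is the average of $\Delta h^\mu$ over $B(0,r)$. Hence $rq'=\Delta h^\mu-dq>0$ for $r>0$. As $q\to0$ at infinity, we have $\omega^2>0$. Moreover $\zeta>0$ off the sphere and $\zeta''(1)>0$.

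In both cases \eqref{eq:A} holds, and $|r-1||q(r)-q(1)|\le C\zeta(r)$ on bounded sets. The flow of $u^t$ preserves $\Sigma$, hence the unit sphere. Since $u$ is Lipschitz with compact support, $|u^t(x)\cdot x|\le C|r-1|$. Therefore $|u\cdot\nab\zeta|=|u\cdot x|\,|q(r)-q(1)|\le C\zeta$.
\end{proof}

\begin{remark}\label{rem:sphere}
Let $s\le d-4$, and let $(\bar u,\bar p)$ be a smooth solution of the incompressible Euler equation on $\mathbb S^{d-1}$, with friction $\gamma$. Any smooth compactly supported extension $u$ of $\bar u$ is a regular solution. Indeed, the normal part of $u\cdot\nab u$ on the sphere is $-|u|^2x$. So one may take $p=\bar p(x/|x|)+(|x|-1)|u|^2$ near the sphere.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:harm}]
If $s\le d-4$, then $\mu$ is of class $d-1$ and satisfies \eqref{eq:RD}. Proposition \ref{prop:size} gives the stated order, which is the classical one for points constrained to a sphere \cite{BHS}.

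Let $s>d-4$. For $y\in\Sigma$, $\varrho=1-|y|$ and $\eta\le2$, we have $\mu(B(y,\eta))\sim\eta^d(\eta+\varrho)^{1-\alpha}$. So \eqref{eq:RD} holds with $k=\min(d,\kappa)>s$, where $\kappa=d+1-\alpha=\frac{d+s+2}2$. The ball about $y$ of mass $1/N$ has radius comparable to $N^{-1/d}(\varrho+N^{-1/\kappa})^{(\alpha-1)/d}$. By \eqref{eq:Wball} and Proposition \ref{prop:size},
\[
\eN\sim N^{\frac sd-1}\int_0^1(\varrho+N^{-1/\kappa})^{(1-\alpha)s/d}\varrho^{1-\alpha}\,d\varrho .
\]
Put $b=(\alpha-1)(1+\frac sd)$. The integral is of order $1$ if $b<1$, of order $\log N$ if $b=1$, and of order $N^{(b-1)/\kappa}$ if $b>1$. The identities
\[
2d(b-1)=d(d-4)-s(s+2),\qquad \frac sd-1+\frac{b-1}\kappa=-\frac3\kappa
\]
give the stated orders.

For the last assertion we use the center-of-mass oscillation, as is done in one dimension in \cite[Section 6]{RS}. Let $X^*_N$ minimize $\Fr+\int\zeta\,d\mu_N$, and let $-D$ be the minimum. Lemma \ref{lem:strat} gives $c\Wr(1)\le D\le\eN$, so $D\sim\eN$. The configuration $X_N^*$ is an equilibrium, and $\sum_ix_i^*=0$.

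Choose $z\in\R^d$ with $\frac12\omega^2|z|^2=D$. Then $x_i^t=x_i^*+z\cos(\omega t/\vep)$ solves \eqref{eq:ODE}. It starts at rest, with $\Fr+\int\zeta\,d\mu_N=0$. All particles have speed $\sqrt{2D}\,\vep^{-1}|\sin(\omega t/\vep)|$. This tends to zero for all $t\le T$ only if $D/\vep^2\to0$. Conversely, $\Hr^0=\eN/\vep^2$, so Theorem \ref{thm:rig} applies when $\eN/\vep^2\to0$.
\end{proof}

\subsection{The planar Coulomb gas}
\begin{proof}[Proof of Theorem \ref{thm:cases}(b)]
By \eqref{eq:A}, $h^\mu$ solves the classical obstacle problem with obstacle $c_V-V$. We use three standard facts \cite{Caf,PSU}.
\begin{itemize}
\item $\zeta\in C^{1,1}_{loc}$ and $2\pi\mu=\Delta V\indic_{\{\zeta=0\}}$.
\item The free boundary has measure zero in $\{\Delta V>0\}$. In particular, $\mu(\p\Sigma)=0$.
\item Nonnegative solutions of $\Delta\zeta_\infty=\la\indic_{\{\zeta_\infty>0\}}$ on $\R^2$, with $\la>0$, $\zeta_\infty(0)=0$ and bounded Hessian, are convex.
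\end{itemize}
We claim that, for $K$ large,
\begin{equation}\label{eq:claim}
|u^t(x)|\ge K\dS(x)>0\quad\Longrightarrow\quad|u^t\cdot\nab\zeta(x)|\le C\dS(x)^2\ \text{ and }\ \zeta(x)\ge c\,\dS(x)^2 .
\end{equation}
Granting this, put $\tilde u=(1-K\dS/|u|)_+u$, with $\tilde u=0$ where $u=0$. This field is Lipschitz, equals $u$ on $\Sigma$, and satisfies \eqref{eq:W}. It is a regular solution, with $O$ the interior of $\Sigma$. So it remains to prove \eqref{eq:claim}.

\emph{Upper bound.} Let $w=u^t\cdot\nab\zeta$. Since $\Delta\zeta=\Delta V-2\pi\mu$ and $u\cdot\nab\mu=-\mu\dv u$,
\[
\Delta w=u\cdot\nab\Delta V+2\pi\mu\dv u+2\nab u:\nab^2\zeta+\Delta u\cdot\nab\zeta
\]
is bounded, uniformly in $t$. Identify $\R^2$ with $\mathbb C$. Then $F=\p_zw=\frac1{4\pi}\int\frac{\Delta w(\xi)}{z-\xi}\,d\xi$ is continuous. As $w=0$ on $\Sigma$, we have $F=0$ a.e.\ on $\Sigma$. Hence $F=0$ $\mu$-a.e., and by continuity on all of $\Sigma$.

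Let $y\in\Sigma$ be nearest to $x$, and let $r=|x-y|$. Split the integral at $|\xi-y|=2r$, and expand the kernel to first order in the outer part. This gives $A\in\mathbb C$ such that
\[
|F(z)-A(z-y)|\le Cr\qquad\text{for }|z-y|\le r .
\]
If $K\ge4\|\nab u\|_{L^\infty}$, then $|u^t-u^t(x)|\le\frac12|u^t(x)|$ on $B(y,r)$. The integral curve of $u^t$ through $y$ therefore leaves this ball. It lies in $\Sigma$, so $F$ vanishes at a point of $\p B(y,r)$. Hence $|A|\le C$, $|F|\le Cr$ on $B(y,r)$, and $|w(x)|\le Cr^2$.

\emph{Lower bound.} Suppose that it fails for all $K$ and $c$. Then there are $t_n$ and $x_n$ such that, with $r_n=\dS(x_n)>0$,
\[
|u^{t_n}(x_n)|\ge nr_n,\qquad\zeta(x_n)\le r_n^2/n .
\]
In particular $r_n\to0$. Let $y_n\in\Sigma$ be nearest to $x_n$. Along a subsequence, $r_n^{-2}\zeta(y_n+r_n\cdot)$ converges locally uniformly to a function $\zeta_\infty$ as in the third fact, and $(x_n-y_n)/r_n\to z_\infty$. We have $\zeta_\infty(z_\infty)=0$, and $\Delta\zeta_\infty=\la>0$ in $B(z_\infty,1)$.

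Along a further subsequence, the fields $u^{t_n}(y_n+r_n\cdot)/|u^{t_n}(x_n)|$ converge locally uniformly to a constant unit vector $e$. Their integral curves through $0$ lie in $(\Sigma-y_n)/r_n$. So the line $\R e$ misses $B(z_\infty,1)$, and $\zeta_\infty$ vanishes on it. By convexity, $\zeta_\infty$ vanishes on the convex hull of $\R e\cup\{z_\infty\}$. This hull contains a nonempty open subset of $B(z_\infty,1)$, which is a contradiction.
\end{proof}

\subsection{Power growth}
\begin{proof}[Proof of Theorem \ref{thm:cases}(c)]
After a cutoff, $u$ is supported where $\zeta\sim\dS^b$. Let $G$ be convolution with $\chi\g$, where $\chi\in C_c^\infty$ equals $1$ near $0$. It is an elliptic pseudodifferential operator of order $s-d$, and $G\mu-h^\mu$ is smooth. Operators of order $m$ map the Zygmund space $C^r_*$ to $C_*^{r-m}$ for all real $r$ \cite[Chapter 13, \S8]{Tay}. Since $G\mu\in C^\beta$, a parametrix gives $\mu\in C_*^{\beta+s-d}$.

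From $\dv(\mu u)=0$ we get
\[
u\cdot\nab G\mu=[u\cdot\nab,G]\mu-G(\mu\dv u).
\]
The commutator has order $s-d$. Hence $w=u^t\cdot\nab\zeta$ is bounded in $C^\beta$, uniformly in $t$.

Let $\Phi_\tau$ be the flow of $u^t$. The derivatives of $\zeta$ of order less than $b$ vanish on $\Sigma$. Since $\Phi_\tau$ preserves $\Sigma$, the same holds for $\zeta\circ\Phi_\tau-\zeta=\int_0^\tau w\circ\Phi_{\tau'}\,d\tau'$. Dividing by $\tau$ and letting $\tau\to0$, we see that it holds for $w$. Taylor's formula now gives $|w|\le C\dS^b\le C\zeta$ on $\supp u^t$.
\end{proof}

\section{Failure of universality}\label{sec:fail}

\subsection{A smooth trap}
The mechanism is familiar from strong constraining forces \cite{RU,Tak}. A particle that oscillates across a surface is repelled from the region where the constraint is stiffer. Here we obtain this effect from Liouville's theorem.

\begin{proof}[Proof of Theorem \ref{thm:fail}(a)]
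We have $\g=-|x|$. The uniform measure $\mu$ on $\mathbb S^2$ has potential $-1-r^2/3$ for $r\le1$, and $-r-\frac1{3r}$ for $r\ge1$. Let $a\in C^\infty(\R)$ vanish on $(-\infty,0]$ and be positive elsewhere. Let $0\le\chi\in C_c^\infty$ equal $1$ on $B(0,2)$. Put
\[
U(x)=\chi(x)(|x|^2-1)^2\big(a(x^1)+(|x|^2-1)^2\big).
\]
Then \eqref{eq:A} holds for $V_\tau$, with $\zeta=\frac{(|x|-1)_+^3}{3|x|}+\tau U$. The case $\tau=0$ is Theorem \ref{thm:cases}(a). Fix $\tau>0$.

\emph{Step 1: kinetic data.} Let $\omega,z,w$ be independent and uniform on $\mathbb S^2$, $[-1,1]$ and $B(0,1)$. Let $\delta=\vep^{3/4}$ if $\omega^1<0$, and $\delta=\vep^2$ otherwise. Let $\mathsf f^0$ be the law of
\[
x=(1+\delta z)\omega,\qquad v=u(x)+\vep^{1/24}w,
\]
and let $\rho^0$ be the law of $x$. Since $z$ is centered, every test function $\psi$ satisfies
\[
|\E_z\psi((1+\delta z)\omega)-\psi(\omega)|\le\delta\int_{-\delta}^\delta|\nab^2\psi((1+r)\omega)|\,dr .
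\]
By Cauchy--Schwarz and duality, $\langle\rho^0-\mu,\rho^0-\mu\rangle=c\|\rho^0-\mu\|_{\dot H^{-2}}^2\le C\vep^{9/4}$. Also $\int\zeta\,d\rho^0\le C\vep^{9/4}$.

\emph{Step 2: passage to particles.} Fix $\vep$. We use Dobrushin's coupling \cite{Dob}, in a weak--strong form as in \cite{Hau}. The force $K(x)=x/|x|$, with $K(0)=0$, satisfies
\begin{equation}\label{eq:K}
|K|\le1,\qquad|K(x)-K(x')|\le2|x-x'|/|x| .
\end{equation}
Consider the characteristics $\dot X=W$, $\dot W=\vep^{-2}(K*\rho^t-\nab V_\tau)(X)$, where $\rho^t=X^t_\#\mathsf f^0$ and $t\le1$. We construct them by Picard iteration. Since $|K|\le1$, all iterates keep $\supp\mathsf f^0$ in a fixed compact set. They preserve phase-space volume, so their spatial densities are uniformly bounded. By \eqref{eq:K}, the force fields are uniformly Lipschitz and the iteration converges in $L^1(\mathsf f^0)$. The limit is a volume-preserving flow $(X^t,W^t)$.

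Draw $N$ independent initial data from $\mathsf f^0$. Almost surely there is no collision up to time $1$. Indeed, velocities are bounded, so a colliding trajectory spends a time at least $cr$ with two particles within distance $r$, for small $r$. By Liouville's theorem the expectation of this time is $O(r^3)$, for fixed $N$ and $\vep$.

Let $\pi$ be a $W_1$-optimal coupling of $\mathsf f^0$ with the initial empirical measure, and let $(X',W')$ denote the particle trajectories. Set $D^t=\int(|X^t-X'^t|+|W^t-W'^t|)\,d\pi$. By \eqref{eq:K}, the mean difference of the interaction forces is at most
\[
4\vep^{-2}D^t\,\sup_x\int|x-y|^{-1}d\rho^t(y).
\]
Hence $D^t\le C_\vep D^0$, and $D^0\to0$ almost surely as $N\to\infty$. The initial energies also converge, since $\g$ is continuous. We can therefore fix $N=N(\vep)$ and initial data such that $\sup_{t\le1}D^t\le\vep$ and $\Hr^0+\eN/\vep^2\le C\vep^{1/12}$. Thus \eqref{eq:scal} holds.

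Letting $N\to\infty$ in the conservation of energy, and using $\Fr\ge0$, we also obtain
\begin{equation}\label{eq:en}
\int\big(|W^t|^2+\vep^{-2}\zeta(X^t)\big)\,d\mathsf f^0\le C .
\end{equation}

\emph{Step 3: no mass enters the stiff hemisphere.} Let $\mathsf f^0_-$ be the restriction of $\mathsf f^0$ to $\{x^1<0\}$. Its density is at most $C\vep^{-3/4-1/8}$, and this bound is preserved by the flow. Fix $b>0$. On $\{x^1>b\}$ we have $\zeta\ge c_b(|x|-1)^2$. For fixed $M$ and small $\vep$, the set $\{||x|-1|\le M\vep,\ |v|\le M\}$ has volume at most $CM^4\vep$. By \eqref{eq:en} and Chebyshev's inequality,
\[
\mathsf f_-^0\{(X^t)^1>b\}\le CM^4\vep^{1/8}+C_bM^{-2}.
\]
So the left side tends to zero with $\vep$, for all $t\le1$ and $b>0$.

Suppose that \eqref{eq:weak} holds for a.e.\ $t\le T$, where $0<T\le1$. The kinetic energy is bounded, so $\int_0^T\frac1N\sum_i|v_i-u(x_i)|\,dt\to0$. Since $D^t\le\vep$, it follows that $\int_0^T\!\int|W^t-u(X^t)|\,d\mathsf f^0dt\to0$. By Gr\"onwall's lemma, $X^T_\#\mathsf f_-^0$ converges to the image of $\mu|_{\{x^1<0\}}$ under the rotation of angle $T$. This image charges $\{x^1>b\}$ for small $b$, which is a contradiction.
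\end{proof}

\subsection{A bounded equilibrium density}
We now place each particle in a small potential well located in a gap of $\Sigma$. The wells are shaped so that \eqref{eq:ODE} has an explicit periodic solution.

\begin{proof}[Proof of Theorem \ref{thm:fail}(b)]
Put $\beta=\min(2,d-s)>1$. Starting from $[1,2]$, remove at step $k\ge1$ an open gap of length $2^{-k-1}k^{-2}$ from the middle of each of the $2^{k-1}$ remaining intervals. The resulting Cantor set $\mathcal K$ has positive length. Let $\mu$ be the normalized Lebesgue measure on
\[
\Sigma=\{(y,z)\in\R^2\times[0,1]^{d-2}:|y|^2\in\mathcal K\}.
\]
The field $u=(y^\perp/|y|,0)$ is a smooth stationary solution, with $p=\log|y|$.

Fix $k$ and put $\ell=2^{-k}$. Write $A\lessapprox B$ if $A\le Ck^CB$. In the coordinates $(|y|^2,\frac1{2\pi}\arg y,z)$, form the products of an interval left after step $k-1$ with a dyadic cube of side $2\ell$. We obtain $N=2^{(k-1)d}$ cells $S_i$, each of mass $1/N$ and diameter $O(\ell)$. Their centers $a_i$ are $c\ell$-separated and lie in the middle of the gaps of step $k$.

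Let $\rho=c\ell/k^2$ with $c$ small. The balls $B(a_i,3\rho)$ are then disjoint from each other, from $\Sigma$, and from the balls of the other steps. Moreover,
\begin{equation}\label{eq:sum}
\frac1N\sum_j(\ell+|a_i-a_j|)^{-s-2}\lessapprox\ell^{\beta-2}.
\end{equation}
Let $e_i=u(a_i)$, and let $x_i(\tau)=a_i+\tau e_i$ for $|\tau|\le2\rho$. Put
\[
E_i(\tau)=\frac1N\sum_{j\ne i}\nab\g(x_i(\tau)-x_j(\tau))-\nab h^\mu(x_i(\tau)).
\]
We claim that
\begin{equation}\label{eq:E}
|E_i^{(m)}|\lessapprox\ell^{\beta-1-m}\quad(m=0,1,2),\qquad|\Fr(a_1,\dots,a_N)|\lessapprox\ell^\beta .
\end{equation}
The distance from $x_i(\tau)$ to $S_j\cap\Sigma$, and to $x_j(\tau)$ if $j\ne i$, is at least $ck^{-2}(\ell+|a_i-a_j|)$. For $m\ge1$, we therefore take absolute values and use \eqref{eq:sum}.

For $m=0$, the particle and the background of cell $j$ together contribute $\lessapprox N^{-1}\ell(\ell+|a_i-a_j|)^{-s-2}$. For distant cells this follows from neutrality and the mean value theorem. For cells within distance $C\ell$, it follows from the lower bound on the distances. In the same way, using the neutrality of both cells, the pair $(i,j)$ contributes $\lessapprox N^{-2}\ell^2(\ell+|a_i-a_j|)^{-s-2}$ to $\Fr$. With \eqref{eq:sum}, this proves \eqref{eq:E}.

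We also have $|\mN|+\eN\lessapprox\ell^\beta$. This follows from Proposition \ref{prop:size} if $s\ge0$, and from \eqref{eq:E} if $s<0$. Set $M=4\rho\max_{i,\tau}|E_i(\tau)|\lessapprox\ell^\beta$. Choose $\vep^2=k^{C_1}\ell^\beta$, with $C_1$ so large that
\begin{equation}\label{eq:prep}
(|\Fr(a_1,\dots,a_N)|+|\mN|+\eN+M)/\vep^2\to0\qquad\text{as }k\to\infty .
\end{equation}

Let $0\le\chi\in C_c^\infty(B(0,2))$ equal $1$ near $\overline{B(0,1)}$. For $x=a_i+\tau e_i+x'\in B(a_i,2\rho)$, with $x'\perp e_i$, define
\[
\zeta_k(x)=\chi\Big(\frac{x-a_i}\rho\Big)\Big(M+\frac{\vep^2\tau^2}{2\rho^2}-\int_0^\tau E_i(\tau')\cdot e_i\,d\tau'-E_i(\tau)\cdot x'\Big).
\]
Set $\zeta_k=0$ outside these balls. Then $\zeta_k\ge0$ by the choice of $M$, and $\|\nab^m\zeta_k\|_{L^\infty}\lessapprox\ell^{\beta-m}$ for $m\le2$. By interpolation, $\sum_k\zeta_k$ converges in $C^b$ for every $b<\beta$. Since $\mu$ is bounded, $h^\mu\in C^b_{loc}$ as well.

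Let $\zeta_0\ge0$ be smooth, zero on a large ball, and quadratic at infinity. Then
\[
V=-h^\mu+\sum_{k\ge0}\zeta_k
\]
has the stated regularity, is smooth off $\Sigma$, and satisfies \eqref{eq:A}. For $|\tau|\le\rho$, the construction gives
\[
E_i(\tau)+\nab\zeta(x_i(\tau))=\vep^2\tau e_i/\rho^2 .
\]
Hence $x_i^t=a_i+\rho\sin(t/\rho)e_i$ solves \eqref{eq:ODE} exactly. Its initial velocities are $u(a_i)$, and $\zeta(a_i)=M$. So \eqref{eq:prep} gives \eqref{eq:scal}. However,
\[
\int_0^T\frac1N\sum_iv_i^t\cdot u(x_i^t)\,dt=\int_0^T\cos(t/\rho)\,dt+O(\rho)\to0 .
\]
If \eqref{eq:weak} held for a.e.\ $t\le T$, this limit would be $T\int|u|^2d\mu=T$.
\end{proof}

\end{document}
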